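\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{remark}{\medskip\noindent\underline{\it Remark:\/} }{\medbreak}
\newenvironment{example}{\medskip\noindent\underline{\it Example:\/} }{\medbreak}
\newcommand{\step}[1]{\medskip\noindent\underline{\it Step #1}:\ }

\newcommand{\lb}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\NR}{{\cal N}}
\newcommand{\TR}{{\cal T}}
\newcommand{\FR}{{\cal F}}
\newcommand{\ER}{{\cal E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}

\title{Virasoro action on Jack and Macdonald polynomials,
spanning trees and random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

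\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

{\em Up to explicit factors, a matrix element of a Virasoro generator
between two Jack polynomials counts the weighted spanning trees of one
graph, drawn on the rim of a skew Young diagram.}

\medskip

Let $p_1,p_2,\ldots$ be the power sums and $\pl_k=\pl/\pl p_k$. Let
$J_\lb$ be the Jack polynomials with parameter $\al$, in the integral
normalization of \cite{Mac,St1}. For $n\geq 1$ consider the Virasoro
operators
\begin{equation}\label{V}
\begin{split}
V_n&=\sum_{k\geq1}(n+k)\,p_k\pl_{n+k}
      +\frac{\al}{2}\sum_{i+j=n}ij\,\pl_i\pl_j,\\
V_{-n}&=\sum_{k\geq1}k\,p_{n+k}\pl_{k}
      +\frac{1}{2\al}\sum_{i+j=n}p_ip_j .
\end{split}
\end{equation}
At $\al=1$ the $J_\lb$ are multiples of the Schur polynomials. For that
case Adler and van Moerbeke \cite[Theorem 5.1]{AvM} proved a
Murnaghan--Nakayama rule for Virasoro: $V_{\pm n}$ removes or adds a
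border strip of size $n$, with a coefficient given by a signed count of
pairs of border strips. They used it to turn the Virasoro constraints of
unitary matrix integrals into difference equations for non-intersecting
walks. Rules for Hall--Littlewood polynomials at roots of unity, and for
higher $W$-operators on Schur functions, were given later by Liu and Yang
\cite{LY1,LY2}.

For general $\al$, the formulae known to us are long sums. Sakamoto,
Shiraishi, Arnaudon, Frappat and Ragoucy \cite{SSAFR} conjectured a sum
over all orders in which the $n$ boxes can be added, and remarked that
they saw no good structure in the total. Negu\c{t} \cite{Ne1,Ne2} proved
formulae of this kind, with up to $n!$ terms, by means of the shuffle
algebra. For the action of $p_n$ on Macdonald polynomials, Jing and Liu
\cite{JL} have a double sum over intermediate partitions, and Garbali and
Gunna \cite{GG} have a sum over lattice paths on a cone. We show that each
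coefficient is given by one determinant of size at most $n$.

Give the box $s=(i,j)$, in row $i$ and column $j$, the content
$c_s=\al(j-1)-(i-1)$, and put $\ep=\al-1$. Let $\theta=\mu/\lb$ be a skew
diagram with $n\geq1$ boxes. Its {\em rim} $\pl\theta$ consists of the
$s\in\theta$ with $s+(1,1)\notin\theta$. With the Lagrange polynomials for
the contents of $\theta$, define
\begin{equation}\label{wJack}
\ell_s(z)=\prod_{k\in\theta,\,k\neq s}\frac{z-c_k}{c_s-c_k},\qquad
w_{rs}=\ell_s(c_r-1)\,\ell_r(c_s+\al),\qquad d_s=\ell_s(c_s+\ep).
\end{equation}
Fix a root in $\pl\theta$ and put
\begin{equation}\label{tau}
\tau_\theta=\sum_{\substack{\text{spanning trees on }\pl\theta\\
\text{directed toward the root}}}\ \ \prod_{\text{edges }r\to s}w_{rs}.
\end{equation}
This sum does not depend on the root, and it equals any cofactor of the
matrix $(d_r\delta_{rs}-w_{rs})_{r,s\in\pl\theta}$. Finally, let $A(\lb)$
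and $R(\lb)$ be the sets of addable and removable boxes of $\lb$, and put
\begin{equation}\label{NJack}
\NR_{\mu\lb}=\prod_{s\in\theta}
\frac{\prod_{a\in A(\lb)}(c_s+\ep-c_a)}{\prod_{r\in R(\lb)}(c_s-c_r)},
\qquad
\gamma_\theta=\frac1n\sum_{s\in\theta}c_s-\frac{(n-1)\ep}{2}.
\end{equation}
The rule, proved in Section 4, is
\begin{equation}\label{box1}
\boxed{\
\begin{gathered}
n\pl_nJ_\mu=\sum_{\lb}\chi_{\mu\lb}(\al)\,J_\lb,\qquad
V_nJ_\mu=\sum_{\lb}\gamma_{\mu/\lb}\,\chi_{\mu\lb}(\al)\,J_\lb,\\
\chi_{\mu\lb}(\al)=\frac{n\,\NR_{\mu\lb}}{\ep}\cdot
\frac{\tau_{\mu/\lb}}{\prod_{s\in\pl\theta}d_s},
\end{gathered}\ }
\end{equation}
summed over all $\lb\subset\mu$ with $|\mu/\lb|=n$. The rule for $V_{-n}$
is the adjoint one. The same matrix handles the free-field Virasoro
generators of any central charge, with any normalization of the boson.
Some non-trivial factor like $\tau_\theta$ is unavoidable: already for
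$n=3$ the coefficients do not split into linear factors over $\mathbb Q$.

Formula (\ref{box1}) is the limit of an identity for the modified
Macdonald polynomials $H_\mu$, proved in Section 3:
\begin{equation}\label{box2}
\boxed{\ H_\mu\bigl[X+(1-u)(1-qt)\bigr]
=\sum_{\lb\subset\mu}\NR_{\mu\lb}\,\det\bigl(I-uP^{\mu/\lb}\bigr)\,
H_\lb[X].\ }
\end{equation}
Here $P^{\theta}=(w_{rs}/d_r)$ is a matrix on the rim whose rows sum to
$1$, and $w$, $d$, $\NR$ are replaced by their $(q,t)$-versions.
Differentiating at $u=1$ gives a spanning tree Murnaghan--Nakayama rule
for Macdonald polynomials.

The determinant also tells us what becomes of the border strip condition
of \cite{AvM} under deformation. Let $\rk\theta$ be the least number of
border strips into which $\theta$ can be decomposed. In Section 5 we prove
that {\em for Macdonald polynomials every skew shape occurs, and its
coefficient vanishes on the Schur locus to order exactly $\rk\theta-1$}.
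Border strips are the case of order zero. For Jack polynomials we prove
that the order at $\al=1$ is at least $\rk\theta-1$, with equality when
$\theta$ has no $2\times2$ square. For the remaining shapes we have not
decided whether equality holds in the Jack case, nor whether
$\chi_{\mu\lb}(\al)$ is always a non-zero function.

In Section 6 the rule gives explicit forward and backward equations for
the walks attached to the circular $\beta$-ensembles, for all $\beta>0$
and all Virasoro generators.

Three ingredients are not ours. The case $u=0$ of (\ref{box2}) is a known
product formula; see \cite{Wa}, \cite[\S3.1]{JL}, and \cite{CNO} for its
meaning as a Nekrasov factor. Extracting $p_n$ as a derivative of a
one-parameter family of translations is done in \cite{JL,GG}. Passing from
$p_n$ to Virasoro by a commutator with the Laplace--Beltrami operator is
standard; see \cite{FW,Ne2}. We also point out that domain-wall partition
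functions, which are determinants, represent other elements of the
commutative shuffle algebra \cite{GZ,GG}. To our knowledge the rim matrix,
the tree formula and the exact order of vanishing are new.

\section{A weighted graph on the rim of a skew diagram}

In this section and the next we work over $\mathbb Q(q,t)$. Put
\[
\ka=qt,\qquad M=(1-q)(1-t),\qquad
z_s=q^{j-1}t^{i-1}\ \text{ for } s=(i,j),
\]
and write $s^{\downarrow}=(i+1,j)$ and $s^{\to}=(i,j+1)$. For a partition
$\lb$ define
\begin{equation}\label{Y}
Y_\lb(z)=\frac{\prod_{a\in A(\lb)}(1-\ka z/z_a)}
{\prod_{r\in R(\lb)}(1-z/z_r)}
=(1-\ka z)\prod_{k\in\lb}\zeta(z/z_k),
\end{equation}
where
\[
\zeta(x)=\frac{(1-qx)(1-tx)}{(1-x)(1-\ka x)}=\zeta\Bigl(\frac1{\ka x}\Bigr).
\]
The two forms of $Y_\lb$ agree because adding a box $k$ to $\lb$
multiplies the first one by $\zeta(z/z_k)$. The first form shows that
$Y_\lb(z_s)$ is finite and non-zero for every box $s\notin\lb$.

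For $\theta=\mu/\lb$ with $n$ boxes, the $(q,t)$-versions of
(\ref{wJack}) and (\ref{NJack}) are
\begin{equation}\label{wMac}
\begin{gathered}
\ell_s(z)=\prod_{k\in\theta,\,k\neq s}\frac{z-z_k}{z_s-z_k},\qquad
w_{rs}=\ell_s(tz_r)\,\ell_r(qz_s),\qquad d_s=\ell_s(\ka z_s),\\
\NR_{\mu\lb}=\prod_{s\in\theta}Y_\lb(z_s).
\end{gathered}
\end{equation}
We set $\NR_{\mu\lb}=0$ if $\lb\not\subset\mu$. The tree sum
$\tau_\theta$ is again given by (\ref{tau}).

\begin{lemma}\label{graph}
Let $\theta\neq\emptyset$ and $r,s\in\theta$.
\begin{enumerate}
\item[(a)] $\sum_s w_{rs}=d_r$, \ $\sum_r w_{rs}=d_s$, \ and \
$\sum_sd_s=1+\ka+\cdots+\ka^{n-1}$.
\item[(b)] If $r^\downarrow\in\theta$, then
$w_{rs}=d_r\,\delta_{s,r^\downarrow}$. If $s^\to\in\theta$, then
$w_{rs}=d_s\,\delta_{r,s^\to}$.
\item[(c)] $d_s\neq0$ if and only if $s\in\pl\theta$. Moreover $w_{rs}=0$
unless $r,s\in\pl\theta$.
\item[(d)] All cofactors of $L=(d_r\delta_{rs}-w_{rs})_{r,s\in\pl\theta}$
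equal $\tau_\theta$. The matrix $P^\theta=(w_{rs}/d_r)_{r,s\in\pl\theta}$
satisfies
\[
\det(I-P^\theta)=0,\qquad
\frac{d}{du}\det(I-uP^\theta)\Big|_{u=1}
=-\frac{1-\ka^n}{1-\ka}\cdot\frac{\tau_\theta}{\prod_{s\in\pl\theta}d_s}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Interpolate the polynomial $z\mapsto\ell_r(qz)$ at the nodes $z_s$ and
evaluate at $tz_r$. This gives the row sums, and the column sums are
obtained in the same way. The sum of the $d_s$ is the trace of
$f(z)\mapsto f(\ka z)$ on polynomials of degree less than $n$.

(b) If $r^\downarrow\in\theta$, then $tz_r$ is a node, so
$\ell_s(tz_r)=\delta_{s,r^\downarrow}$. For $s=r^\downarrow$ we have
$\ell_r(qz_s)=d_r$. The second statement is symmetric.

(c) We have $d_s=0$ exactly when $\ka z_s$ is a node, that is, when
$s+(1,1)\in\theta$. In that case $s^\downarrow$ and $s^\to$ lie in
$\theta$, so row $s$ and column $s$ of $w$ vanish by (b).

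(d) By (a) and (c), the rows and columns of $L$ sum to zero. Hence
$\det L=0$ and all cofactors of $L$ coincide. By the matrix-tree theorem
for directed graphs, the principal ones equal (\ref{tau}). Therefore the
derivative of $\det(d_r\delta_{rs}-uw_{rs})$ at $u=1$ is
$-\tau_\theta\sum_{r,s}w_{rs}$, and (a) finishes the proof.
\end{proof}

The next lemma says that the principal minors of $P^{\mu/\lb}$ see only
Young diagrams, and that they depend on $\lb$ in a simple way.

\begin{lemma}\label{minors}
There are $F_{\mu\nu}\in\mathbb Q(q,t)$, for $\nu\subset\mu$, such that
for all $\lb\subset\mu$
\begin{equation}\label{expand}
\NR_{\mu\lb}\det(I-uP^{\mu/\lb})
=\sum_{\lb\subset\nu\subset\mu}u^{|\mu/\nu|}F_{\mu\nu}\,\NR_{\nu\lb}.
\end{equation}
Here an empty determinant equals $1$.
\end{lemma}

\begin{proof}
Expand the determinant in principal minors:
\[
\det(I-uP^\theta)=\sum_{S\subset\pl\theta}(-u)^{|S|}\det P^\theta_S .
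\]
Suppose that $\mu\setminus S$ is not a partition. Then for some $s\in S$
one of $s^\downarrow,s^\to$ lies in $\theta\setminus S$. By Lemma
\ref{graph}(b), $P^\theta_S$ has a zero row or a zero column. So only the
sets $S=\mu/\nu$ with $\lb\subset\nu\subset\mu$ contribute.

Now compare $\theta$ with the straight shape $\mu=\mu/\emptyset$. We have
$\pl\theta=\theta\cap\pl\mu$. Passing from $\theta$ to $\mu$ multiplies
$\ell_s(z)$ by $\prod_{k\in\lb}(z-z_k)/(z_s-z_k)$. Hence, for
$r,s\in\pl\theta$,
\[
P^{\mu}_{rs}=P^{\theta}_{rs}\prod_{k\in\lb}
\frac{tz_r-z_k}{\ka z_r-z_k}\cdot\frac{qz_s-z_k}{z_s-z_k}.
\]
The extra factor is a function of $r$ times a function of $s$. By
(\ref{Y}), it follows that
\[
\det P^\mu_S\,\prod_{s\in S}(1-\ka z_s)
=\det P^\theta_S\,\prod_{s\in S}Y_\lb(z_s).
\]
The left side does not involve $\lb$. Define $F_{\mu\nu}$ to be
$(-1)^{|S|}$ times this left side if $S=\mu/\nu\subset\pl\mu$, and $0$
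otherwise. Since $\NR_{\mu\lb}=\NR_{\nu\lb}\prod_{s\in S}Y_\lb(z_s)$, we
obtain (\ref{expand}).
\end{proof}

\section{A determinant for Macdonald polynomials}

We use plethystic notation. For instance, $f[X+(1-u)(1-\ka)]$ is the
result of the substitution $p_k\mapsto p_k+(1-u^k)(1-\ka^k)$. In terms of
the integral forms of \cite[VI.8]{Mac}, the modified Macdonald polynomials
are
\[
H_\mu[X]=t^{\sum(i-1)\mu_i}\,J_\mu\bigl[X/(1-t^{-1});q,t^{-1}\bigr].
\]
At $\ka=1$, $H_\mu[(1-q)X]$ is a multiple of the Schur polynomial. The
role of the Virasoro generators is played by the modes $D_k$ of
\[
D(z)f=\sum_{k\in\mathbb Z} z^kD_kf
=f[X+M/z]\,\exp\Bigl(-\sum_{k\geq1}\frac{z^kp_k}{k}\Bigr).
\]
Put $B_\mu=\sum_{s\in\mu}z_s$.

\begin{theorem}\label{Mac}
For every partition $\mu$,
\begin{equation}\label{main}
H_\mu\bigl[X+(1-u)(1-\ka)\bigr]
=\sum_{\lb\subset\mu}\NR_{\mu\lb}\det(I-uP^{\mu/\lb})\,H_\lb[X].
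\end{equation}
For $n\geq1$,
\[
n\pl_nH_\mu=\sum_\lb\chi_{\mu\lb}(q,t)\,H_\lb,\qquad
D_{-n}H_\mu=M\sum_\lb(B_\mu-B_\lb)\,\chi_{\mu\lb}(q,t)\,H_\lb,
\]
where the sums are over $\lb\subset\mu$ such that $\theta=\mu/\lb$ has $n$
boxes, and
\begin{equation}\label{chiMac}
\chi_{\mu\lb}(q,t)=\frac{\NR_{\mu\lb}}{1-\ka}\cdot
\frac{\tau_{\theta}}{\prod_{s\in\pl\theta}d_s}.
\end{equation}
\end{theorem}

We need two published facts. The first is the eigenvalue equation
\cite{GHT}
\begin{equation}\label{D0}
D_0H_\mu=(1-MB_\mu)H_\mu .
\end{equation}
The second is the one-box Pieri rule \cite[VI.6]{Mac}, in the corner form
of \cite{GT}:
\begin{equation}\label{Pieri}
\pl_1H_\mu=\sum_{r\in R(\mu)}\pi_{\mu,\mu-r}H_{\mu-r},\qquad
\pi_{\mu,\mu-r}=\frac{Y_{\mu-r}(z_r)}{1-\ka}.
\end{equation}
Also, $[n\pl_n,D(z)]=-z^nD(z)$ gives
\begin{equation}\label{comm}
D_{-n}=[D_0,\,n\pl_n].
\end{equation}
The case $u=0$ of (\ref{main}) is the known product formula mentioned in
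the introduction. We include a proof in our normalization.

\begin{proposition}\label{prod}
Let $\TR f=f[X+1-\ka]$. Then
$\TR H_\mu=\sum_{\lb\subset\mu}\NR_{\mu\lb}H_\lb$.
\end{proposition}

\begin{proof}
Write $\TR H_\mu=\sum_\lb E_{\mu\lb}H_\lb$. From the definition of $D(z)$,
\[
(1-\ka z)\,\TR D(z)=(1-z)\,D(z)\TR .
\]
The constant term in $z$ is
$\TR D_0-D_0\TR=\ka\TR D_{-1}-D_{-1}\TR$. By (\ref{D0})--(\ref{comm}),
$D_{-1}H_\mu=M\sum_rz_r\pi_{\mu,\mu-r}H_{\mu-r}$. Hence
\begin{equation}\label{rec}
(B_\mu-B_\lb)E_{\mu\lb}
=\sum_{a\in A(\lb)}z_aE_{\mu,\lb+a}\,\pi_{\lb+a,\lb}
-\ka\sum_{r\in R(\mu)}z_r\pi_{\mu,\mu-r}\,E_{\mu-r,\lb}.
\end{equation}
Together with $E_{\mu\lb}=\delta_{\mu\lb}$ for $|\lb|\geq|\mu|$, this
determines $E$ by induction on $|\mu|-|\lb|$. So it suffices to check
(\ref{rec}) for $\NR$.

If $\lb\not\subset\mu$, both sides vanish. Otherwise let $\theta=\mu/\lb$.
Only $a,r\in\theta$ contribute. By (\ref{Y}), the right side divided by
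$\NR_{\mu\lb}$ is
\begin{equation}\label{res}
\sum_{a\in A(\lb)\cap\theta}\frac{z_a}{1-\ka}
\prod_{s\in\theta-a}\zeta(z_s/z_a)
-\sum_{r\in R(\mu)\cap\theta}\frac{\ka z_r}{1-\ka}
\prod_{s\in\theta-r}\zeta(z_r/z_s).
\end{equation}
Each factor here is finite, because $a-(1,1)$ and $r+(1,1)$ are not in
$\theta$. Consider
\[
\Psi(z)=\frac{Y_\mu(z)}{Y_\lb(z)}=\prod_{s\in\theta}\zeta(z/z_s).
\]
By the first form in (\ref{Y}), its poles lie among the points $z_a/\ka$
with $a\in A(\lb)\cap\theta$ and $z_r$ with $r\in R(\mu)\cap\theta$. Using
$\zeta(1/(\ka x))=\zeta(x)$, we see that the terms of (\ref{res}) are
$\ka/M$ times the residues of $\Psi$ at these points. At infinity,
$\zeta(x)=1+M/(\ka x)+O(x^{-2})$. So (\ref{res}) equals
$\sum_{s\in\theta}z_s=B_\mu-B_\lb$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mac}]
Define a linear operator by
$\FR_uH_\mu=\sum_{\nu\subset\mu}u^{|\mu/\nu|}F_{\mu\nu}H_\nu$. By Lemma
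\ref{minors} and Proposition \ref{prod},
\[
\TR\FR_uH_\mu=\sum_{\lb\subset\mu}\NR_{\mu\lb}\det(I-uP^{\mu/\lb})\,H_\lb .
\]
At $u=1$, every determinant with $\lb\neq\mu$ vanishes by Lemma
\ref{graph}(d). Thus $\TR\FR_1$ is the identity, and
$\FR_1f=f[X-(1-\ka)]$. The operator $\FR_u$ arises from $\FR_1$ by
conjugation with the dilation $p_k\mapsto u^kp_k$. Therefore
$\FR_uf=f[X-u(1-\ka)]$, which proves (\ref{main}).

The derivative of the left side of (\ref{main}) at $u=1$ is
$-\sum_n(1-\ka^n)\,n\pl_nH_\mu$. Comparing terms of degree $|\mu|-n$ and
using Lemma \ref{graph}(d) gives (\ref{chiMac}). The rule for $D_{-n}$
follows from (\ref{D0}) and (\ref{comm}).
\end{proof}

\section{The action of Virasoro on Jack polynomials}

In this section $w$, $d$, $\tau$, $\NR$ and $\gamma$ are the quantities
(\ref{wJack})--(\ref{NJack}), and $P^\theta=(w_{rs}/d_r)$. The Jack
polynomials are orthogonal for the scalar product in which $p_k$ has
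adjoint $\al k\pl_k$. Their squared norms are
\[
j_\lb=\prod_{s\in\lb}\bigl(\al a(s)+l(s)+1\bigr)\bigl(\al a(s)+l(s)+\al\bigr),
\]
where $a(s)$ and $l(s)$ are the arm and leg lengths \cite{St1}.

\begin{theorem}\label{Jack}
Let $n\geq1$, and let $\chi_{\mu\lb}=\chi_{\mu\lb}(\al)$ be given by
(\ref{box1}). Then, over $\mathbb Q(\al)$,
\begin{align*}
n\pl_nJ_\mu&=\sum_\lb\chi_{\mu\lb}J_\lb,&
V_nJ_\mu&=\sum_\lb\gamma_{\mu/\lb}\,\chi_{\mu\lb}J_\lb,\\
p_nJ_\lb&=\al\sum_\mu\frac{j_\lb}{j_\mu}\,\chi_{\mu\lb}J_\mu,&
V_{-n}J_\lb&=\sum_\mu\frac{j_\lb}{j_\mu}\,\gamma_{\mu/\lb}\,
\chi_{\mu\lb}J_\mu .
\end{align*}
Moreover, with $\delta_\theta(u)=\det(I-uP^\theta)$,
\begin{equation}\label{U}
\sum_{i+j=n}ij\,\pl_i\pl_jJ_\mu=\sum_\lb\frac{\NR_{\mu\lb}}{\ep^2}
\Bigl(\delta_{\mu/\lb}''(1)-(n-1)\,\delta_{\mu/\lb}'(1)\Bigr)J_\lb .
\end{equation}
All sums are over $\lb\subset\mu$ with $|\mu/\lb|=n$.
\end{theorem}

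\begin{proof}
It suffices to treat irrational $\al>0$. Put $q=T^\al$ and $t=T^{-1}$, so
that $z_s=T^{c_s}$ and $\ka=T^\ep$, and let $T\to1$. By
\cite[VI.10]{Mac},
\[
(1-T)^{-|\mu|}\,H_\mu[(1-T)X]\longrightarrow J_\mu .
\]
The weights $w_{rs}$ and $d_s$ of (\ref{wMac}) tend to those of
(\ref{wJack}). Since $|A(\lb)|=|R(\lb)|+1$, the product
$(1-T)^{-|\theta|}\NR_{\mu\lb}$ tends to that of (\ref{NJack}). In
particular Lemma \ref{graph} persists, with $n$ in place of
$(1-\ka^n)/(1-\ka)$. Replacing $X$ by $(1-T)X$ in (\ref{main}) and passing
to the limit gives
\begin{equation}\label{mainJack}
\exp\Bigl(\ep\sum_{k\geq1}(1-u^k)\pl_k\Bigr)J_\mu
=\sum_{\lb\subset\mu}\NR_{\mu\lb}\,\delta_{\mu/\lb}(u)\,J_\lb .
\end{equation}
At $u=1$, the first two derivatives of the operator on the left are
\[
-\ep\sum_kk\pl_k\qquad\text{and}\qquad
\ep^2\Bigl(\sum_kk\pl_k\Bigr)^2-\ep\sum_kk(k-1)\pl_k .
\]
Taking the parts that lower the degree by $n$ gives the rule for $n\pl_n$
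and formula (\ref{U}).

Next, $J_\mu$ is an eigenfunction, with eigenvalue $\sum_{s\in\mu}c_s$, of
the Laplace--Beltrami operator \cite{St1}
\[
{\cal D}=\frac\al2\sum_{i,j}ij\,p_{i+j}\pl_i\pl_j
+\frac12\sum_{i,j}(i+j)\,p_ip_j\pl_{i+j}
+\frac\ep2\sum_ii(i-1)\,p_i\pl_i .
\]
Differentiating its coefficients gives
\[
[n\pl_n,{\cal D}]=nV_n+\tfrac12\,\ep\,n(n-1)\cdot n\pl_n ,
\]
and the rule for $V_n$ follows. The other two rules are the adjoints of
these, since $V_{-n}$ is the adjoint of $V_n$.
\end{proof}

\begin{remark}
The $J_\lb$ are polynomial in $\al$ and form a basis for each $\al>0$. So
$\chi_{\mu\lb}$ is regular for all $\al>0$, even where individual factors
in (\ref{box1}) are not. At $\al=1$, Theorem \ref{Jack} and the classical
Murnaghan--Nakayama rule give back \cite[Theorem 5.1]{AvM}. The signed
count appearing there equals $(-1)^{\rm height}$ times the mean content of
the strip.
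\end{remark}

\begin{remark}
Represent the boson by $a_{-k}=p_k/\sigma$ and $a_k=\sigma k\pl_k$, for
any $\sigma\neq0$, and allow any zero mode and any background charge. The
resulting Feigin--Fuchs generator $L_n$ is a linear combination of $V_n$,
$n\pl_n$ and the operator in (\ref{U}). The generator $L_{-n}$ is a
combination of their adjoints. So Theorem \ref{Jack} covers all these
representations, including that of \cite{SSAFR}.
\end{remark}

\begin{example}
For $\mu=(2,2)$ and $\lb=\emptyset$, the rim has three boxes. Rooted at
$(2,1)$, only one tree has non-zero weight, and
$\tau=d_{(1,2)}d_{(2,1)}$. One finds
\[
\NR=2\ep^2(2\al-1)(\al-2),\qquad d_{(2,2)}=-\frac{2(2\al-1)(\al-2)}{\al}.
\]
Hence $\chi=-4\al(\al-1)$, in agreement with the term $-\al(\al-1)p_4$ of
$J_{(2,2)}$.

For $\mu=(3,2,1)$ and $\lb=(2,1)$ there are three trees, and
\[
\tau=\frac{\al^2(2\al^2+7\al+2)}{2(\al+1)^6},\qquad
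\chi=\frac{6(\al-1)^2\,(2\al^2+7\al+2)}{(2\al+1)(\al+2)} .
\]
The quadratic factor is irreducible over $\mathbb Q$.
\end{example}

\section{The band structure}

Call $j-i$ the {\em diagonal} of the box $(i,j)$, and let $h_e$ be the
number of boxes of $\theta=\mu/\lb$ on diagonal $e$. Then
$|h_e-h_{e+1}|\leq1$. Put
\[
\rk\theta=\frac12\sum_e(h_e-h_{e+1})^2 .
\]
This is the rank of the skew shape, which is the least number of border
strips in a decomposition of $\theta$; see \cite{St2}. It equals $1$
exactly for border strips.

We write $\ord$ for the order of vanishing at $\ka=1$ in the Macdonald
case, with $q$ an indeterminate and $t=\ka/q$. In the Jack case it denotes
the order of vanishing at $\al=1$.

\begin{theorem}\label{band}
Let $\theta=\mu/\lb$ be any non-empty skew diagram.
\begin{enumerate}
\item[(i)] The coefficient $\chi_{\mu\lb}(q,t)$ is not zero, and
\[
\ord\chi_{\mu\lb}(q,t)=\rk\theta-1 .
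\]
The same holds for the coefficient of $H_\lb$ in $D_{-|\theta|}H_\mu$.
\item[(ii)] $\ord\chi_{\mu\lb}(\al)\geq\rk\theta-1$, with equality if
$\theta$ contains no $2\times2$ square.
\end{enumerate}
\end{theorem}

\begin{proof}
Apart from $\tau_\theta$, all our quantities are products and quotients of
differences of two nodes, possibly shifted by one box. Since
$z_s=q^{j-i}\ka^{i-1}$ and $c_s=(j-i)+\ep(j-1)$, a non-zero difference has
order $1$ if the two boxes are on the same diagonal, and order $0$
otherwise. Steps 1 and 2 use only this, so they apply to both cases.

\step{1} {\em $\ord\NR_{\mu\lb}=\rk\theta$.}
Let $h^\lb_e$ be the diagonal lengths of $\lb$, so that $h=h^\mu-h^\lb$.
Compare the two forms of (\ref{Y}) at $\ka=1$. This shows that the number
of addable boxes of $\lb$ on diagonal $e$, minus the number of removable
ones, is
\[
\delta_{e0}+h^\lb_{e-1}+h^\lb_{e+1}-2h^\lb_e .
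\]
Put $\ER(f,g)=\sum_e(f_e-f_{e+1})(g_e-g_{e+1})$. Summation by parts gives
\[
\ord\NR_{\mu\lb}=h_0-\ER(h^\lb,h).
\]
The sequence $h^\lb$ rises to $h^\lb_0$ and then falls, by steps $0$ or
$1$. Hence $\ER(h^\lb,h^\lb)=2h^\lb_0$, and likewise for $\mu$.
Subtracting these two identities gives $2h_0=2\ER(h^\lb,h)+\ER(h,h)$,
which proves the claim.

\step{2} {\em The orders of the weights.}
The rim has one box on each non-empty diagonal. Number its boxes
$1,\ldots,m$, on diagonals $e_1<\cdots<e_m$. For each of them,
\[
\ord d_a=(h_{e_a}-1)-(h_{e_a}-1)=0 .
\]
If $e_b=e_a-1$, then box $b$ is directly below or directly to the left of
box $a$. By Lemma \ref{graph}(b), $w_{ab}$ is then $d_a$ or $d_b$, and has
order $0$. If $e_b\neq e_a-1$ and $w_{ab}\neq0$, counting factors gives
\begin{equation}\label{ordw}
\ord w_{ab}=(1+h_{e_a-1}-h_{e_a})+(1+h_{e_b+1}-h_{e_b})\geq0 .
\end{equation}
Suppose that $e_{k+1}>e_k+1$. Then the diagonals $e_k+1$ and $e_{k+1}-1$
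are empty, and $h_{e_k}=h_{e_{k+1}}=1$. So $w_{k+1,k}\neq0$, and
(\ref{ordw}) gives order $0$. We have shown that
\begin{equation}\label{units}
\ord w_{ab}\geq0\ \text{ for all }a,b,\qquad
\ord w_{k+1,k}=0\ \text{ for }1\leq k<m .
\end{equation}
Consequently $\ord\tau_\theta\geq0$ and
$\ord\chi_{\mu\lb}=\rk\theta-1+\ord\tau_\theta$. This proves the lower
bound in both cases. It remains to see when $\tau_\theta$ is non-zero on
the Schur locus.

\step{3} {\em Proof of (ii).}
If $\theta$ has no $2\times2$ square, its contents at $\al=1$ are distinct
integers. For $r\neq s$ we then have
\[
w_{rs}=\frac1{(c_r-c_s)^2}\prod_{k\neq r,s}
\Bigl(1-\frac1{c_r-c_k}\Bigr)\Bigl(1+\frac1{c_s-c_k}\Bigr)\geq0 .
\]
By (\ref{units}), the path $m\to m-1\to\cdots\to1$ is a tree of positive
weight. So $\tau_\theta>0$ at $\al=1$.

\step{4} {\em The Macdonald case for large $q$.}
Fix a real $\ka>1$ and let $q\to+\infty$. We claim that
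\begin{equation}\label{asym}
\tau_\theta=\bigl(1+O(q^{-1})\bigr)\prod_{k=1}^{m-1}w_{k+1,k}.
\end{equation}
Other trees can be much larger than this path, so we first change basis.
With $L$ as in Lemma \ref{graph}(d), put
\[
K_{kl}=\sum_{a>k,\ b>l}L_{ab},\qquad 1\leq k,l\leq m-1 .
\]
The matrix $K$ arises from $(L_{ab})_{a,b\geq2}$ by unitriangular row and
column operations, so $\det K=\tau_\theta$. Since the rows and columns of
$L$ sum to zero,
\[
K_{kl}=\sum_{a>k,\ b\leq l}w_{ab}\quad(k\geq l),\qquad
K_{kl}=\sum_{a\leq k,\ b>l}w_{ab}\quad(k<l).
\]
Introduce
\[
g_k=e_{k+1}-e_k-1,\qquad \eta_k=\sum_{e\leq e_k}h_e,\qquad
\varphi(x)=\sum_eh_e\max(x,e).
\]
For integer $x$ we have $\varphi(x+1)-\varphi(x)=\sum_{e\leq x}h_e$.

First let $k\geq l$. For $a>b$, a non-zero $w_{ab}$ has degree in $q$
equal to
\begin{multline*}
\bigl[\varphi(e_a-1)-(e_a-1)-\varphi(e_b)+e_b\bigr]
+\bigl[\varphi(e_b+1)-\varphi(e_a)\bigr]\\
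=\eta_b-\eta_{a-1}-(e_a-e_b-1).
\end{multline*}
This increases strictly with $b$ and decreases strictly with $a$. Hence
$w_{k+1,k}$ has degree $-g_k$, and
\begin{equation}\label{low}
\begin{split}
K_{kk}&=w_{k+1,k}\bigl(1+O(q^{-1})\bigr),\\
K_{kl}&=O\bigl(q^{\eta_l-\eta_k-(e_{k+1}-e_l-1)}\bigr)\qquad(k>l).
\end{split}
\end{equation}

Now let $k<l$, and put $Q(z)=\prod_{s\in\theta}(z-z_s)$. We claim that
\begin{equation}\label{contour}
K_{kl}=-\frac1{(2\pi i)^2}\oint\!\!\oint
\frac{Q(tx)}{Q(x)}\,\frac{Q(qy)}{Q(y)}\,\frac{dx\,dy}{(tx-y)(qy-x)},
\end{equation}
over the circles
\[
|x|=\tfrac12\,q^{e_k+1},\qquad |y|=2\ka^{\rho}q^{e_{l+1}-1},
\]
where $\rho$ is the number of rows of $\mu$. Note that $|y|\geq4|x|$. For
large $q$, the only possible poles inside the $x$-circle are the nodes
$z_r$ on diagonals $\leq e_k$. After taking these residues, the integrand
is $O(y^{-2})$ at infinity. Its only possible poles outside the $y$-circle
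are the nodes $z_s$ on diagonals $\geq e_{l+1}$. The double residue at
$(z_r,z_s)$ is $w_{rs}$, which vanishes unless both boxes are on the rim.
This proves (\ref{contour}).

On these circles,
\begin{align*}
Q(tx)/Q(x)&=O\bigl(q^{\varphi(e_k)-\varphi(e_k+1)}\bigr)=O(q^{-\eta_k}),\\
Q(qy)/Q(y)&=O\bigl(q^{\varphi(e_{l+1})-\varphi(e_{l+1}-1)}\bigr)
=O(q^{\eta_l}).
\end{align*}
The remaining factor and the lengths of the circles contribute
$O(|x|/(q|y|))$. Therefore
\begin{equation}\label{up}
K_{kl}=O\bigl(q^{\eta_l-\eta_k-(e_{l+1}-e_k-1)}\bigr)\qquad(k<l).
\end{equation}

By (\ref{low}) and (\ref{up}),
\[
K_{kl}=O\bigl(q^{\eta_l-\eta_k-g_k-g_l-1}\bigr)
\qquad\text{whenever }k\neq l .
\]
In each term of $\det K$ the $\eta$'s cancel. So the diagonal term has
degree $-\sum g_k$, and every other term is $O(q^{-\sum g_k-1})$. This
proves (\ref{asym}).

\step{5} {\em Proof of (i).}
Let ${\cal O}$ be the ring of rational functions of $\ka$ that are regular
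at $\ka=1$. In a non-zero $w_{ab}$, the differences taken within one
diagonal combine to a power of $q$ times a rational function of $\ka$. By
(\ref{units}), this function lies in ${\cal O}$. Every other difference is
a Laurent polynomial in $q$ whose leading coefficient is $\pm$ a power of
$\ka$. Hence the $w_{ab}$ and $\tau_\theta$ expand as Laurent series in
$q^{-1}$ with coefficients in ${\cal O}$, and we may set $\ka=1$ term by
term. By (\ref{units}) again, the leading coefficient of each $w_{k+1,k}$
is a unit of ${\cal O}$.

Since (\ref{asym}) holds for every real $\ka>1$, the leading coefficient
of $\tau_\theta$ is the product of these units. So $\tau_\theta$ does not
vanish at $\ka=1$, and $\ord\chi_{\mu\lb}(q,t)=\rk\theta-1$. Finally,
$M(B_\mu-B_\lb)$ has order $0$, which gives the statement about
$D_{-|\theta|}$.
\end{proof}

Step 4 uses the parameter $q$, which disappears in the Jack limit. This is
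why (ii) is weaker than (i).

\section{Backward and forward equations for $\beta$-walks}

Fix $\al>0$, $\beta=2/\al$, and variables $x_1,\ldots,x_N$. We recall some
standard facts \cite[VI.10]{Mac}, \cite[Ch.~11--12]{Fo}. For partitions
with at most $N$ rows, put $\phi_\lb=J_\lb(x)/J_\lb(1,\ldots,1)$, where
$J_\lb(1,\ldots,1)=\prod_{s\in\lb}(N+c_s)$. The rule
$\phi_{\lb+(1^N)}=x_1\cdots x_N\,\phi_\lb$ extends the definition to all
weakly decreasing $\lb\in\mathbb Z^N$. These $\phi_\lb$ form a basis of
the symmetric Laurent polynomials. They are orthogonal on the torus for
the weight $\prod_{i<j}|x_i-x_j|^\beta$, and
$\phi_\lb(x^{-1})=\phi_{\lb^*}(x)$ with $\lb^*=(-\lb_N,\ldots,-\lb_1)$.
They are eigenfunctions of
\[
{\cal H}=\sum_i(x_i\pl_{x_i})^2+\frac1\al\sum_{i<j}
\frac{x_i+x_j}{x_i-x_j}\,(x_i\pl_{x_i}-x_j\pl_{x_j}),
\]
with eigenvalues
$\omega_\lb=\sum_i\bigl(\lb_i^2+(N+1-2i)\lb_i/\al\bigr)$.

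For a symmetric Laurent polynomial $W$, define a matrix $\widehat W$ by
$W\phi_\lb=\sum_\mu\widehat W(\lb,\mu)\phi_\mu$. Up to the norm of
$\phi_\mu$, its entries are the circular $\beta$-ensemble integrals of
$W\phi_\lb\overline{\phi_\mu}$. Let $\Pi_k=\widehat{p_k}$, where
$p_k=\sum_ix_i^k$ for $k\in\mathbb Z$. By Theorem \ref{Jack}, for $k\geq1$
and partitions $\lb\subset\mu$ with $|\mu/\lb|=k$,
\begin{equation}\label{Pi}
\Pi_k(\lb,\mu)=\al\,\frac{j_\lb}{j_\mu}\,\chi_{\mu\lb}(\al)
\prod_{s\in\mu/\lb}(N+c_s).
\end{equation}
The other entries of $\Pi_k$ indexed by partitions vanish. Invariance
under translation by $(1^N)$ and the relations
$\Pi_{-k}(\lb,\mu)=\Pi_k(\lb^*,\mu^*)$, $\Pi_0=N\cdot I$ determine the
rest. Put
\[
{\mathbb V}_k(\lb,\mu)=\frac{\omega_\mu-\omega_\lb}{2k}\,\Pi_k(\lb,\mu)
\quad(k\neq0),\qquad
{\mathbb V}_0(\lb,\mu)=|\lb|\,\delta_{\lb\mu}.
\]

The matrix $(\Pi_1+\Pi_{-1})/2N$ has non-negative entries by the Pieri
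rule. Its rows sum to $1$, as one sees by setting all $x_i=1$. It defines
a walk of $N$ particles at the distinct positions $\lb_i+N-i$, in which
one particle moves one step left or right at a time. Let ${\mathbb P}_m$
be its $m$-step transition matrix.

\begin{theorem}\label{walk}
For all $\beta>0$, $k\in\mathbb Z$ and $m\geq1$, the forward and backward
equations
\begin{align*}
{\mathbb P}_m{\mathbb V}_k-{\mathbb V}_k{\mathbb P}_m
&=\frac m{2N}\,{\mathbb P}_{m-1}(\Pi_{k+1}-\Pi_{k-1}),\\
{\mathbb P}_m{\mathbb V}_k-{\mathbb V}_k{\mathbb P}_m
&=\frac m{2N}\,(\Pi_{k+1}-\Pi_{k-1})\,{\mathbb P}_{m-1}
\end{align*}
hold. They are finite difference equations, with coefficients given by
(\ref{Pi}) and (\ref{box1}). More generally, for every symmetric Laurent
polynomial $W$,
\begin{equation}\label{loop}
\widehat W\,{\mathbb V}_k-{\mathbb V}_k\widehat W=\widehat{W'},
\qquad W'=\sum_ix_i^{k+1}\pl_{x_i}W .
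\end{equation}
\end{theorem}

\begin{proof}
For $k\neq0$, ${\mathbb V}_k$ is the matrix of $[{\cal H},p_k]/2k$. This
operator is $\sum_ix_i^{k+1}\pl_{x_i}$ plus a multiplication operator. For
$k=0$, ${\mathbb V}_0$ is the matrix of $\sum_ix_i\pl_{x_i}$. In both
cases the commutator with multiplication by $W$ is multiplication by $W'$,
which is (\ref{loop}). Now take $W=((p_1+p_{-1})/2N)^m$. Then
$\widehat W={\mathbb P}_m$ and
\[
W'=\frac m{2N}\Bigl(\frac{p_1+p_{-1}}{2N}\Bigr)^{m-1}(p_{k+1}-p_{k-1}).
\]
The two orders of the factors give the two equations.
\end{proof}

\begin{remark}
For $\beta=2$, conjugating ${\mathbb P}_m$ by the diagonal matrix of
dimensions $s_\lb(1,\ldots,1)$ gives the probabilities of the
non-intersecting walk in \cite{AvM}. The equations with $k=0,\pm1$ then
yield the difference equations found there. Identity (\ref{loop}) is the
usual loop equation; for $\beta=2$, the Virasoro constraints for all
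$k\in\mathbb Z$ appear in \cite{HV}. What Theorem \ref{Jack} adds is the
closed form of the coefficients for all $\beta$ and $k$.
\end{remark}

\end{document}
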